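\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\gw}{\operatorname{gw}}

\title{Asymptotic equivalence for high-dimensional linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare linear regression with $n$ observations and $p$ random covariates to the Gaussian sequence model in Le Cam's sense, allowing $p$ to be far larger than $n$. For $s$-sparse coefficients and independent sub-Gaussian covariates, the experiments are asymptotically equivalent if and only if $s\log(ep/s)=o(n^{1/2})$. One direction survives well beyond this threshold. Whenever $s\log(ep/s)=o(n)$, the regression data can be transformed into a sequence model with sample size $(1-o(1))n$, with a total variation error that vanishes jointly in all $p$ coordinates. For Gaussian covariates no sample size is lost as long as $s\log(ep/s)=o(n^{2/3})$. The last two conditions are necessary when $p\ge s^2$. The equivalence bound extends to correlated covariates and arbitrary parameter sets, with a squared Gaussian width in place of $s\log(ep/s)$.
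\end{abstract}

\noindent\textbf{MSC2020:} Primary 62B15; secondary 62J05.\\
\textbf{Keywords:} Gaussian sequence model, Le Cam deficiency, random design, Skorokhod embedding, sparsity.

\section{Introduction}\label{s1}

The linear model with random design consists of i.i.d.\ observations $(x_i,Y_i)$ with
\begin{equation}\label{model}
Y_i=x_i^\top\theta+\varepsilon_i,\qquad i=1,\dots,n.
\end{equation}
The covariates $x_i\in\R^p$ are centered and have a known distribution with covariance matrix $\Sigma$. The errors are independent of the covariates and centered Gaussian with a known variance, which we scale to one. The parameter ranges over a set $\Theta\subset\R^p$. The main example is the set $\Theta_s$ of all vectors with at most $s$ nonzero coordinates, where $p$ and $s$ may depend on $n$ in any way.

Under sparsity, the estimation rates in \eqref{model} match those of the Gaussian sequence model; see \citet{BRT} and \citet{V12}. A much finer agreement has been established one decision problem at a time. Sharp detection boundaries are due to \citet{ITV} and \citet{ACP}. For Gaussian designs, the sharp constant in estimation is treated by \citet{SC} and \citet{GGWM}, and \citet{SC} stress that it does not follow from the orthogonal case. \citet{NT} use sample splitting to imitate the sequence model in variable selection. \citet{JM} approximate the debiased Lasso by a Gaussian vector in the maximum norm, and \citet{CMW} compare the Lasso with its counterpart in a model with fixed design $\Sigma^{1/2}$. Both papers concern Gaussian designs, and the former notes that other designs call for new ideas.

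These results raise the question whether the two models agree for all decision problems at once. We are not aware of an answer for $p>n$. The appropriate notion is the deficiency of \citet{LC}. For experiments $\mathcal E=(P_\theta)_{\theta\in\Theta}$ and $\mathcal F=(Q_\theta)_{\theta\in\Theta}$ put
\[
\delta(\mathcal E,\mathcal F)=\inf_K\sup_{\theta\in\Theta}\TV(KP_\theta,Q_\theta),\qquad
\Delta(\mathcal E,\mathcal F)=\max\{\delta(\mathcal E,\mathcal F),\delta(\mathcal F,\mathcal E)\},
\]
where $K$ runs through the Markov kernels between the sample spaces. For any loss with values in $[0,1]$, each risk function available in $\mathcal F$ is available in $\mathcal E$ up to $\delta(\mathcal E,\mathcal F)$. Two sequences of experiments are asymptotically equivalent if $\Delta\to0$.

Asymptotic equivalence for regression began with \citet{BL}. Random designs are covered by \citet{BCLZ} and \citet{R08}, and functional linear models by \citet{M11}. Our starting point is the treatment of additive regression by \citet{JMR}. They let each half of the sample supply a pilot estimator for the other half, a form of localization that goes back to \citet{N96}. The empirical Gram matrix $\widehat M$ then has to be replaced by its mean only where it acts on the pilot error $h$. The price is $n\,\E|(\widehat M-I)h|^2$, which is of the order of the dimension times the pilot risk. In \eqref{model} this can be small only if $p=o(n)$. We keep their localization and change the local step so that $p$ drops out.

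Our target experiment is the observation of
\begin{equation}\label{seq}
Z=\Sigma^{1/2}\theta+n^{-1/2}g,\qquad g\sim N(0,I_p).
\end{equation}
For independent sub-Gaussian covariates and $\Theta=\Theta_s$, Theorem~\ref{T2} identifies three thresholds for $s\log(ep/s)$. The experiments are asymptotically equivalent exactly below $n^{1/2}$. Below $n$, regression still reproduces \eqref{seq} with $n$ replaced by $(1-o(1))n$. Below $n^{2/3}$ it does so without any loss if the design is Gaussian. The upper bounds are developed in Sections~\ref{s2}--\ref{s5}, and Theorem~\ref{T1} states them for general $\Sigma$ and $\Theta$. Section~\ref{s6} contains the converse results. For large $p$, the failure of equivalence beyond $n^{1/2}$ is implicit in \citet{ITV}; the remaining range needs a different decision problem. The lemmas are proved in Section~\ref{s7}.

\section{Regression model and pilot estimators}\label{s2}

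We assume that $x_i=A\xi_i$ for a known $p\times q$ matrix $A$, so that $\Sigma=AA^\top$. The $\xi_i$ are i.i.d.\ and have independent coordinates with
\begin{equation}\label{design}
\E\xi_{ij}=0,\qquad \E\xi_{ij}^2=1,\qquad \E e^{t\xi_{ij}}\le e^{\kappa t^2/2}\quad\text{for all }t\in\R.
\end{equation}
The design is called Gaussian if the $\xi_{ij}$ are standard normal. Positive constants $c,C$ depend only on $\kappa$ and may change from line to line. We write $|\cdot|$ for the Euclidean norm, $|\cdot|_0$ for the size of the support, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\|\cdot\|_r$ for the $L_r$-norm of a random variable. The design matrix $X$ has rows $x_i^\top$ and columns $X_j$. The letter $g$ always denotes an independent standard Gaussian vector.

Let $\cA_N$ be the experiment \eqref{model} with $N$ observations, and let $\cB_N$ be \eqref{seq} with $n$ replaced by a real number $N>0$.

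The likelihood in $\cA_N$ involves $\xi_i$ only through $x_i$, so observing the $\xi_i$ gives an equivalent experiment. Likewise $\cB_N$ is equivalent to observing $A^\top\theta+N^{-1/2}g$, since both have a sufficient statistic with law $N(\Sigma\theta,\Sigma/N)$. After passing to the parameter $A^\top\theta$, we may therefore assume $A=I$ in all proofs.

The size of $\Theta$ is measured by the Gaussian width $\gw(S)=\E\sup_{v\in S}v^\top g$, with $\gw(\emptyset)=0$. We call $m\ge1$ a \emph{complexity bound} if
\begin{equation}\label{complexity}
\gw(S)^2\le m\qquad\text{for}\qquad S=\big\{v/|v|:\ v\in A^\top(\Theta-\Theta),\ n|v|^2\ge m\big\}.
\end{equation}
For $\Theta_s$, the set $S$ is covered by $(ep/s)^{2s}$ subspaces of dimension at most $2s$. Gaussian concentration then shows that $m=12s\log(ep/s)$ is a complexity bound, whatever $A$ is. For $d_1\times d_2$ matrices of rank at most $r$ and $A=I$, one may take $m=4r(d_1+d_2)$.

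\begin{lem}\label{L:pilot}
There are constants $c_0>0$ and $C_0\ge2$ with the following property. Let $A=I$, let $m$ be a complexity bound with $m+\log n\le c_0n$, and put $k=\lceil C_0(m+\log n)\rceil$. For $n/8\le N\le n$, each of $\cA_N$ and $\cB_N$ admits a $\Theta$-valued estimator with
\[
\sup_{\theta\in\Theta}P_\theta\big(n|\widehat\theta-\theta|^2>k\big)\le C/n.
\]
\end{lem}

\section{Local transformations}\label{s3}

In this section $A=I$, the sample size is $N$, and the parameter $h\in\R^p$ satisfies
\begin{equation}\label{local}
N|h|^2\le k
\end{equation}
for a given integer $k\ge1$. The error of a kernel is the total variation distance between its output and the target distribution. None of the kernels depends on $h$.

\subsection{Coupling of the scores}\label{s31}

Following \citet{N96}, we couple likelihood ratios on blocks which carry a bounded amount of information. Let $k^2\le N$ and divide the sample into $k$ blocks $(X^{(l)},Y^{(l)})$ of sizes $1\le\nu_l\le2N/k$.

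At $h=0$, the scores $X_j^{(l)\top}Y^{(l)}$ are independent and centered given $Y$. Let $G_j^{(l)}$ be the randomized quantile transform of this score to $N(0,1)$, computed from its conditional distribution given $Y$ at $h=0$. The randomizations are independent. Write $\PP_0$ for the joint law of $(X,Y,G)$ at $h=0$. Under $\PP_0$ the $G_j^{(l)}$ are i.i.d.\ standard normal and independent of $Y$.

Put $\widehat Z=\sum_l(\nu_l/N)^{1/2}G^{(l)}$ and define
\[
\frac{d\PP_h}{d\PP_0}=\exp\big(h^\top X^\top Y-|Xh|^2/2\big),\qquad
\frac{d\QQ_h}{d\PP_0}=\exp\big(\sqrt N\,h^\top\widehat Z-N|h|^2/2\big).
\]
Under $\PP_h$, the pair $(X,Y)$ follows the regression model and is sufficient. Under $\QQ_h$, the vector $\widehat Z$ has law $N(\sqrt Nh,I)$ and is sufficient. The log-likelihood ratio of $\PP_h$ with respect to $\QQ_h$ is
\begin{equation}\label{Lambda}
\Lambda_h=h^\top\big(X^\top Y-\sqrt N\widehat Z\big)-\tfrac12h^\top\big(X^\top X-NI\big)h.
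\end{equation}
Thus the Gram matrix enters through a single quadratic form, whose fluctuations do not grow with $p$.

\begin{lem}\label{L:coupling}
Let $N\ge C$ and $k^2\le N$, and assume \eqref{local}. Under $\QQ_h$,
\[
\|\Lambda_h\|_8\le Ck/\sqrt N,\qquad \E e^{r\Lambda_h}\le1+Ck^2/N\quad\text{for }|r|\le4.
\]
\end{lem}

\begin{prop}\label{P:two}
Under the same conditions, there are kernels from $\cA_N$ to $\cB_N$ and from $\cB_N$ to $\cA_N$ with error at most $Ck/\sqrt N$.
\end{prop}

\begin{proof}
Use the conditional laws under $\PP_0$ of $\widehat Z$ given $(X,Y)$ and of $(X,Y)$ given $\widehat Z$. By sufficiency, both errors are at most
\[
\TV(\PP_h,\QQ_h)\le\tfrac12\big(\E_{\QQ_h}e^{2\Lambda_h}-1\big)^{1/2}\le Ck/\sqrt N.\qedhere
\]
\end{proof}

For later use we note that $d\QQ_h/d\PP_0$ is a product over $j$ of factors which, given $Y$, are independent with mean one. This has the following consequence for every $h\in\R^p$.
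\begin{itemize}
\item[(P)] For any set $J$ of coordinates, the $\QQ_h$-law of $Y$ and $(X_j,G_j^{(1)},\dots,G_j^{(k)})_{j\in J}$ depends on $h$ only through $(h_j)_{j\in J}$.
\end{itemize}

\subsection{Gaussian covariates}

If only the direction from $\cA_N$ to $\cB_N$ is needed, the error can be made much smaller. The first kernel below uses the normalized scores of \citet{ITV}.

\begin{prop}\label{P:gauss}
Let the design be Gaussian, assume \eqref{local}, and let $0<\eta\le1$.
\begin{itemize}
\item[(a)] There is a kernel from $\cA_N$ to $\cB_N$ with error at most $Ck^{3/2}/N$.
\item[(b)] There is a kernel from $\cA_N$ to $\cB_{N/(1+\eta)}$ with error at most $C\eta^{-3/2}(k/N)^{1/2}$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume $k\le N$ in (a) and $k\le\eta^3N/4$ in (b). The variable $\chi^2=|Y|^2/(1+|h|^2)$ has the $\chi^2_N$-distribution, and
\begin{equation}\label{cond}
X^\top Y\mid Y\ \sim\ N\big(\chi^2h,\ |Y|^2I-\chi^2hh^\top\big).
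\end{equation}

(a) Given $Y$, the vector $X^\top Y/|Y|$ is Gaussian with mean $\chi h/(1+|h|^2)^{1/2}$. Replacing its covariance matrix by $I$ costs $C|h|^2$. The standard normal density $\varphi$ satisfies $\int|\varphi(y-x)-\varphi(y)+x\varphi'(y)|\,dy\le Cx^2$. Hence, after integration over $Y$, replacing $\chi$ by $\E\chi$ costs $C|h|^2\operatorname{Var}\chi\le C|h|^2$. Replacing the mean by $\sqrt Nh$ costs $|h|/\sqrt N+\sqrt N|h|^3$. The total is at most $Ck^{3/2}/N$.

(b) Put $R=(1+\eta)N$ and $V=X^\top Y+(R-|Y|^2)_+^{1/2}g$. Since $|h|^2\le\eta/2$, Chebyshev's inequality gives $P(|Y|^2>R)\le C/(N\eta^2)$. On the complement, \eqref{cond} shows that $V$ is conditionally $N(\chi^2h,RI-\chi^2hh^\top)$. This law is within $C|h|^2+|h|\,|\chi^2-N|/\sqrt R$ of $N(Nh,RI)$. So $V/N$ has error at most $C|h|+C/(N\eta^2)$.
\end{proof}

\subsection{Completion by Brownian motion}

For other designs the scores are not conditionally Gaussian. A small error per coordinate is of no use, because the number of coordinates is unrestricted. We therefore add to each score an amount of noise which makes it \emph{exactly} Gaussian when $h_j=0$. Filling up a quadratic variation in this way is familiar from martingale limit theory \citep{B82}, and the Skorokhod embedding was used for Le Cam distances by \citet{GN}. On the support of $h$ we need a central limit theorem which remains valid in dimension $o(N)$.

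\begin{lem}\label{L:clt}
Let $(x_i,Y_i)$, $i\le N$, follow \eqref{model} in dimension $d$ with $A=I$ and a parameter $|h|\le1$. For $0<\gamma\le1$, the law of $N^{-1/2}\sum_i(Y_ix_i-h)+\sqrt\gamma\,g$ is within
\[
C\big(\gamma^{-1}|h|^2+\gamma^{-3/2}(d/N)^{1/2}\big)
\]
of $N(0,(1+|h|^2+\gamma)I_d)$ in total variation.
\end{lem}

\begin{prop}\label{P:completion}
For every design \eqref{design} and $0<\eta\le1$, there is a kernel from $\cA_N$ to $\cB_{N/(1+\eta)}$ whose error is at most $C\eta^{-3/2}(k/N)^{1/2}$ for all $h$ with \eqref{local} and $|h|_0\le k$.
\end{prop}

\begin{proof}
We may assume $k\le\eta^3N/4$, so that $\gamma:=\eta-|h|^2\ge\eta/2$. By the Skorokhod embedding \citep[Theorem~A.1]{HH}, the law of $x_{ij}$ is that of a Brownian motion $B_{ij}$ at a stopping time $\tau_{ij}$ with $\E\tau_{ij}=1$ and $\E\tau_{ij}^4\le C\,\E x_{ij}^8$. Given the data, draw the stopped paths independently from their conditional laws given $B_{ij}(\tau_{ij})=x_{ij}$.

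For each $j$, concatenate the rescaled paths
\[
t\mapsto Y_iB_{ij}(t/Y_i^2),\qquad 0\le t\le Y_i^2\tau_{ij},\qquad i=1,\dots,N,
\]
and continue with an independent Brownian motion. Let $V_j$ be the value of the resulting path at time $R=(1+\eta)N$. The kernel returns $V/N$.

Let $J$ be the support of $h$. For $j\notin J$ the stopped paths are independent of $Y$ and of all other columns. By the strong Markov property their concatenation is a Brownian motion given $Y$. Hence the $V_j$, $j\notin J$, are i.i.d.\ $N(0,R)$ and independent of $(V_j)_{j\in J}$, and they cause no error.

For $j\in J$ put $\sigma_j^2=N^{-1}(R-\sum_iY_i^2\tau_{ij})$, which may be negative. If all these numbers are positive, then
\[
N^{-1/2}(V_j-Nh_j)=N^{-1/2}\sum_i(Y_ix_{ij}-h_j)+\sigma_jg_j,\qquad j\in J,
\]
with $g$ independent of the data and the stopped paths. Since $Y_i-h_jx_{ij}$ is centered and independent of $(x_{ij},\tau_{ij})$, we have $\E Y_i^2\tau_{ij}=1+|h|^2+O(h_j^2)$. Moreover $\E Y_i^4\tau_{ij}^2\le C$. Thus $D^2:=\sum_{j\in J}(\sigma_j^2/\gamma-1)^2$ satisfies
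\[
\E D^2\le C\eta^{-2}\big(|h|^4+k/N\big).
\]
If $D\le1/2$, all $\sigma_j^2$ are positive, and replacing them by $\gamma$ changes the conditional law by at most $CD$. Otherwise the change is at most $1\le2D$. After this replacement, Lemma~\ref{L:clt} applies with $d=|J|\le k$. Its Gaussian law has covariance $(1+\eta)I$, as required.
\end{proof}

\section{Localization and removal of the covariates}\label{s4}

The next step is the two-sided localization of \citet{JMR}. It passes from local to global kernels without giving up any part of the sample. Let $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$, and grant the conditions of Lemma~\ref{L:pilot}.

\begin{prop}\label{P:global}
Let $0\le\eta\le1$. Suppose that for $N\in\{n_1,n_2\}$ there is a kernel from $\cA_N$ to $\cB_{N/(1+\eta)}$ with error at most $\omega$ for all $h\in\Theta-\Theta$ satisfying \eqref{local}. Then
\[
\delta(\cA_n,\cB_{n/(1+\eta)})\le2\omega+C/n.
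\]
Such kernels from $\cB_N$ to $\cA_N$ give the same bound for $\delta(\cB_n,\cA_n)$.
\end{prop}

\begin{proof}
Write $\cA_n=\cA_{n_1}\otimes\cA_{n_2}$ and $n_i'=n_i/(1+\eta)$. Compute $\widehat\theta$ from the first factor. In the second factor replace $Y$ by $Y-X\widehat\theta$, apply the kernel and add $\widehat\theta$ to the result. Given the first factor, the residuals follow the regression model with $h=\theta-\widehat\theta$. By Lemma~\ref{L:pilot} we obtain $\cA_{n_1}\otimes\cB_{n_2'}$ with error at most $\omega+C/n$.

In this product experiment, compute a pilot estimator from the Gaussian factor and treat the first factor in the same way. This yields $\cB_{n_1'}\otimes\cB_{n_2'}$, which is equivalent to $\cB_{n/(1+\eta)}$ by sufficiency.

For the reverse direction, pass from $\cB_{n_1}\otimes\cB_{n_2}$ through $\cB_{n_1}\otimes\cA_{n_2}$ to $\cA_n$. In each step subtract the pilot estimator from $Z$, apply the kernel and add $X\widehat\theta$ to the responses.
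\end{proof}

\section{Sequence model}\label{s5}

We now insert Propositions~\ref{P:two}, \ref{P:gauss} and~\ref{P:completion} into Proposition~\ref{P:global}. In the sparse case the pilot error has at most $2s\le k$ nonzero coordinates. For large enough $C$, the side conditions on $n$ and $k$ hold whenever the bounds below are smaller than one. This proves the first main result.

\begin{theo}\label{T1}
Assume \eqref{design}, let $\Theta\subset\R^p$ be arbitrary with complexity bound $m$, and put $\bar m=m+\log n$. The following hold with $C$ depending only on $\kappa$.
\begin{itemize}
\item[(a)] $\Delta(\cA_n,\cB_n)\le C\,\bar m/\sqrt n$.
\item[(b)] Suppose that the design is Gaussian, or that $A=I$ and $\Theta\subset\Theta_s$ with $s\le m$. Then
\[
\delta(\cA_n,\cB_{n/(1+\eta)})\le C\eta^{-3/2}(\bar m/n)^{1/2}\qquad\text{for all }0<\eta\le1.
\]
\item[(c)] If the design is Gaussian, then $\delta(\cA_n,\cB_n)\le C\,\bar m^{3/2}/n$.
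\end{itemize}
\end{theo}

Neither the dimension nor the eigenvalues of $\Sigma$ enter these bounds, and $\Theta$ need not be bounded. For example, trace regression with independent sub-Gaussian entries and rank $r$ is asymptotically equivalent to matrix denoising if $r(d_1+d_2)=o(\sqrt n)$. For sparse vectors the bounds lead to sharp thresholds.

\begin{theo}\label{T2}
Assume \eqref{design} with fixed $\kappa$. Let $A=I$ and $\Theta=\Theta_s$, where $1\le s\le p$ depend on $n$, and put $m_n=s\log(ep/s)$.
\begin{itemize}
\item[(a)] The experiments $\cA_n$ and $\cB_n$ are asymptotically equivalent if and only if $m_n=o(n^{1/2})$. If $p\ge n^2$, then $\Delta(\cA_n,\cB_n)\asymp\min\{1,m_n/\sqrt n\}$.
\item[(b)] If $m_n=o(n)$, then $\delta(\cA_n,\cB_{n'})\to0$ for some sequence $n'$ with $n'/n\to1$.
\item[(c)] If $m_n=o(n^{2/3})$ and the design is Gaussian, then $\delta(\cA_n,\cB_n)\to0$.
\end{itemize}
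If $p\ge s^2$, the growth conditions in (b) and (c) are necessary for every design.
\end{theo}

\begin{proof}
The upper bounds follow from Theorem~\ref{T1} with $m=12m_n$. In (b) take $\eta=\min\{1,(\bar m/n)^{1/4}\}$, and in (a) note that $m_n\ge\log p$. The lower bounds follow by applying Propositions~\ref{P:list}, \ref{P:detect} and~\ref{P:cross} below along subsequences.
\end{proof}

Part (b) transfers every procedure of the sequence model to regression, for any bounded loss and for non-Gaussian designs such as random signs. As an illustration, let $p\to\infty$ and $m_n=o(n)$, and fix $\eta>0$. Suppose that all nonzero $|\theta_j|$ exceed $(1+\eta)(\sqrt{2\log p}+\sqrt{2\log s})/\sqrt n$. Thresholding the transformed data at $(1+\eta/2)\sqrt{2\log(p)/n}$ then recovers the support with probability tending to one, because it does so in $\cB_{n'}$.

We do not prove (c) for non-Gaussian designs, nor (b) for designs which are both correlated and non-Gaussian. The converse statements are confined to $A=I$.

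\section{Necessity of the conditions}\label{s6}

Throughout this section $A=I$ and $\Theta=\Theta_s$. As in \citet{BZ}, we bound deficiencies from below by comparing Bayes risks.

The first two arguments use the same prior $\pi$. Take $s'\le s$ disjoint groups of $b=\lfloor p/s'\rfloor$ coordinates. In each group set one uniformly chosen coordinate equal to $a/\sqrt n$, and set all others to zero. Then $n|\theta|^2=M:=s'a^2$. In $\cB_{n'}$ with $n'\le n$, the likelihood ratio $\ell$ of the mixture with respect to $\theta=0$ satisfies
\begin{equation}\label{second}
\E_0\ell^2\le\big(1+(e^{a^2}-1)/b\big)^{s'}\le\exp\big(s'e^{a^2}/b\big).
\end{equation}

\subsection{Loss of information in the regression model}

The following proof is an information density converse of the type used in \citet{VH}.

\begin{prop}\label{P:list}
Let $p\ge s^2$ and $\alpha_0>0$. Suppose that $m_n\ge\alpha_0n^{2/3}$ and $n'=n$, or that $m_n\ge\alpha_0n$ and $n'/n\to1$. Then $\liminf\delta(\cA_n,\cB_{n'})>0$.
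\end{prop}

\begin{proof}
By monotonicity we may assume $n'\le n$. Let $\alpha=\min\{1,\alpha_0/8\}$, and put $M=\alpha n^{2/3}$ in the first case and $M=\alpha n$ in the second. Take $s'=\min\{s,\lfloor M\rfloor\}$ and $a^2=M/s'$. Then $b\ge s'$ and $b\to\infty$, and $a^2\le\frac14\log b$ for large $n$. By \eqref{second}, $\E_0\ell^2\le\exp(M^{1/4})$. Hence $\ell\le\exp(M^{1/3})$ with probability tending to one under the mixture.

Put $M'=Mn'/n$. The task is to report a list which contains $\theta$ and has prior mass at most $\exp(-M'/2+M^{1/3})$. In $\cB_{n'}$ the list $\{\vartheta:\vartheta^\top Z\ge|\vartheta|^2\}$ contains $\theta$ with probability $1/2$. Each of its members has likelihood ratio at least $e^{M'/2}$, so its mass is at most $e^{-M'/2}\ell$. The success probability $1/2-o(1)$ is therefore attainable.

In $\cA_n$, let $P_*$ be the law under which the $Y_i$ are i.i.d.\ $N(0,1+M/n)$ and independent of $X$. Under $P_\theta$,
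\[
\log\frac{dP_\theta}{dP_*}=\frac n2\log\Big(1+\frac Mn\Big)+\sum_{i=1}^n\zeta_i,\qquad
\zeta_i=\frac12\Big(\frac{Y_i^2}{1+M/n}-\varepsilon_i^2\Big).
\]
Split the event of success according to whether this log-likelihood ratio exceeds $M'/2-2M^{1/3}$. A change of measure bounds the success probability of any procedure by
\begin{equation}\label{converse}
\max_\theta P_\theta\Big(\sum_i\zeta_i>\frac{M'}2-\frac n2\log\Big(1+\frac Mn\Big)-2M^{1/3}\Big)+\exp(-M^{1/3}),
\end{equation}
where $\theta$ ranges over the support of $\pi$. Each $\zeta_i$ equals $\varepsilon_ix_i^\top\theta$ plus a centered term with $L_2$-norm at most $CM/n$.

In the first case, $M^{-1/2}\sum_i\zeta_i$ is asymptotically standard normal, uniformly in $\theta$, by the Berry--Esseen theorem. The threshold in \eqref{converse} is $(\alpha^{3/2}/4+o(1))\sqrt M$, so the limit of \eqref{converse} is less than $1/2$. In the second case the threshold is of order $n$ and the sum has variance $O(n)$, so \eqref{converse} tends to zero.
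\end{proof}

\subsection{Additional information when $p\ge n^2$}

Here regression can detect signals through $|Y|^2$ which are invisible in the sequence model. This effect was found by \citet{ITV}.

\begin{prop}\label{P:detect}
If $p\ge n^2$ and $n\ge C$, then $\delta(\cB_n,\cA_n)\ge c\min\{1,m_n/\sqrt n\}$.
\end{prop}

\begin{proof}
Take $s'=\min\{s,\lfloor\sqrt n\rfloor\}$ and $a^2=\min\{\frac1{10}\log p,\sqrt n/s'\}\ge1$. Then $c\min\{m_n,\sqrt n\}\le M\le\sqrt n$ and $M\ge c\log n$. The exponent in \eqref{second} is at most $2s'^2n^{-1.8}$. So in $\cB_n$ the mixture is within $Cs'n^{-0.9}=o(M/\sqrt n)$ of the law at $\theta=0$.

In $\cA_n$ the $Y_i^2$ have mean $1+M/n$, variance in $[2,C]$ and bounded third moments. By the Berry--Esseen theorem,
\[
P_\theta(|Y|^2>n)-P_0(|Y|^2>n)\ge(cM-C)/\sqrt n
\]
on the support of $\pi$. The difference between the two total variation distances is at most $2\delta(\cB_n,\cA_n)$.
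\end{proof}

\subsection{Additional information when $p\le n^2$}

For smaller $p$ we exploit posterior correlations. Under a product prior the coordinates remain independent given $Z$. Adding off-diagonal weights to a quadratic loss therefore cannot reduce the Bayes risk in $\cB_n$, as long as the loss stays positive semi-definite. In $\cA_n$ it can, if the weights are taken from the Gram matrix.

Let $W$ be the matrix $X^\top X/n$ with its diagonal set to zero. Two lemmas are needed to turn this idea into a bounded loss.

\begin{lem}\label{L:gram}
Let $p\le n^2$, $p\to\infty$ and $L=\lceil\log n\rceil$. There is an event $\mathcal G$, determined by $X$ and of probability tending to one, on which $W+\lambda I$ is positive semi-definite for $\lambda=C\sqrt{p/n}$ and
\[
\sum_{j\ne l}w_jw_lW_{jl}^2\le\frac Cn\big(|w|_1+L|w|_\infty\big)^2\qquad\text{for all }w\in[0,\infty)^p.
\]
\end{lem}

\begin{lem}\label{L:trunc}
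Let $t>0$ and $\phi(x)=\max\{-t,\min\{x,t\}\}$. If $U_1,U_2$ are random variables with $\E U_2=0$ and $\E U_2^2\le\varrho q$ for constants $\varrho,q\ge0$, then
\[
\E\phi(U_1+2U_2+q)\ge\E U_1-C(\E U_1^2+\varrho^2)/t.
\]
\end{lem}

\begin{prop}\label{P:cross}
If $p\le n^2$ and $m_n\ge\alpha_0\sqrt n$ for some $\alpha_0>0$, then $\liminf\delta(\cB_n,\cA_n)>0$.
\end{prop}

\begin{proof}
\emph{Step 1: prior and loss.} Fix $b_0\ge3$, $t\ge1$ and $0<\alpha\le\min\{1/4,\alpha_0/(48b_0)\}$, to be chosen at the end. The constants $c,C$ do not depend on these numbers. Put
\[
\bar s=s/b_0,\qquad b=p/\bar s\ge b_0,\qquad a^2=\alpha\sqrt n/\bar s.
\]
The assumptions give $\bar s/\log n\to\infty$ and $a^2\le\frac1{48}\log b$. Let the coordinates of $\mu=\sqrt n\,\theta$ be i.i.d., equal to $\pm a$ with probability $1/(2b)$ each and zero otherwise. The event $\mathcal T=\{|\mu|_0\le2\bar s\}$ has probability tending to one, and $\theta\in\Theta_s$ on $\mathcal T$.

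Given $\mu+g=z$, let $\bar\mu_j(z)$ and $w_j(z)$ be the posterior mean and variance of $\mu_j$. Let $\pi_j(z)$ be the posterior probability of $\mu_j\ne0$. We have $|\bar\mu_j|\le a\pi_j$, $w_j\le a^2\pi_j$ and $\pi_j\le2e^{a|z_j|}/b$. Therefore
\begin{equation}\label{post}
\E[\pi_j^r\mid\mu_j]\le Ce^{12a^2}b^{-r}\le Cb^{1/4-r},\qquad r=1,\dots,4.
\end{equation}
Define $F_0(\mu,z)=\lambda\big(|\mu-\bar\mu(z)|^2-|\mu|^2+\beta\big)$, where the constant $\beta$ makes $F_0(\mu,\mu+g)$ centered. For $z=\mu+g$ we claim that
\begin{equation}\label{three}
\|F_0\|_2\le C\alpha b^{-3/8},\qquad\lambda^2\E|w|_\infty^2\le C\alpha^2,\qquad\E|w|_1^2\le2\alpha^2n.
\end{equation}
Indeed, by \eqref{post} the independent terms $\bar\mu_j^2-2\mu_j\bar\mu_j$ have second moments at most $Ca^4b^{-11/4}$. Next, $\E|w|_\infty^2\le(\sum_j\E w_j^4)^{1/2}\le Ca^4\bar s^{1/2}b^{-11/8}$. Finally, $\E|w|_1^2\le\E|\mu|^4$ by Jensen's inequality.

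Apply the construction of Subsection~\ref{s31} with $N=n$ and $k=\lceil2\alpha\sqrt n\rceil$. Then \eqref{local} holds for $h=\theta$ on $\mathcal T$. Let $\PP$ and $\QQ$ be the joint laws of $(\mu,X,Y,G)$ obtained from $\PP_\theta$ and $\QQ_\theta$. The loss is $\phi(F)$, where
\[
F=u^\top Wu+F_0(\mu,\widehat Z),\qquad u=\mu-\bar\mu(\widehat Z).
\]

\emph{Step 2: moments under $\QQ$.} Given $(X,Y,G)$, the $u_j$ are independent and centered with variances $w_j=w_j(\widehat Z)$. By \eqref{Lambda}, $\Lambda=\Lambda_\theta$ equals $-\frac12u^\top Wu$ plus terms which each depend on at most one coordinate of $\mu$. These terms are conditionally orthogonal to $u^\top Wu$. With $V=\sum_{j\ne l}w_jw_lW_{jl}^2$ we obtain
\begin{equation}\label{orth}
\E F=0,\qquad\E(u^\top Wu)^2=2\E V,\qquad\E[\Lambda\,u^\top Wu]=-\E V.
\end{equation}

We next show that
\begin{equation}\label{Vbounds}
c\alpha^2\le\E V\le C\alpha^2,\qquad\|\Lambda\|_4\le C\alpha,
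\end{equation}
provided that $b_0\ge C$ and $\alpha\le c$. Condition on values $\mu_j,\mu_l\ne0$. By (P), the law of $(X_j,X_l,\widehat Z_j,\widehat Z_l)$ is then its law under $\QQ_h$ for a $2$-sparse $h$, to which Lemma~\ref{L:coupling} applies. Under $\PP_h$ we have $\E W_{jl}^2=1/n$ and $\E W_{jl}^4\le C/n^2$. Hence
\[
\E_{\QQ_h}W_{jl}^2\le\big(\E_{\PP_h}W_{jl}^4\big)^{1/2}\big(\E_{\QQ_h}e^{-\Lambda_h}\big)^{1/2}\le C/n.
\]
Since $\E V\le\sum_{j\ne l}\E[\mu_j^2\mu_l^2W_{jl}^2]$, the upper bound for $\E V$ follows.

The Paley--Zygmund inequality gives $\PP_h(nW_{jl}^2\ge1/2)\ge c$, and $\TV(\PP_h,\QQ_h)\le C\alpha$. By \eqref{post}, $|u_j|$ and $|u_l|$ are at least $a/2$ except with probability $Cb^{-3/4}$. Thus $\E V=\sum_{j\ne l}\E[u_j^2u_l^2W_{jl}^2]\ge cp(p-1)b^{-2}a^4/n\ge c\alpha^2$.

To bound $\Lambda$, fix $\theta$ and divide its support into $r\le1+2|\mu|_0/\bar s$ groups of size at most $\bar s$. Let $h_1,\dots,h_r$ be the corresponding pieces of $\theta$. As $\Lambda_h$ is a quadratic polynomial in $h$ without constant term,
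\[
\Lambda_\theta=\sum_i\Lambda_{h_i}+\sum_{i<i'}\big(\Lambda_{h_i+h_{i'}}-\Lambda_{h_i}-\Lambda_{h_{i'}}\big).
\]
By (P) and Lemma~\ref{L:coupling}, every term has $L_4(\QQ_\theta)$-norm at most $C\alpha$. Since $\E r^8\le C$, this completes the proof of \eqref{Vbounds}. In particular $\|F\|_2\le C\alpha$.

\emph{Step 3: risk in the regression model.} All norms here refer to $\QQ$. Lemma~\ref{L:coupling} and the inequality $|e^x-1-x|\le x^2e^{|x|}$ give $\|(e^\Lambda-1-\Lambda)\mathbf 1_{\mathcal T}\|_2\le C\alpha^2$. Therefore
\[
\E_\PP\phi(F)=\E_\QQ[\phi(F)e^\Lambda\mathbf 1_{\mathcal T}]+o(1)\le\E_\QQ[\phi(F)(1+\Lambda)]+C\alpha^3+o(1).
\]
We have $|\phi(F)-F|\le\min\{F^2/t,|F|^{3/2}\}$. So $|\E_\QQ\phi(F)|\le C\alpha^2/t$, and
\[
|\E_\QQ[(\phi(F)-F)\Lambda]|\le\|F\|_2^{3/2}\|\Lambda\|_4\le C\alpha^{5/2}.
\]
By \eqref{three}--\eqref{Vbounds}, $\E_\QQ[F\Lambda]\le-c\alpha^2+C\alpha^2b^{-3/8}$. Altogether,
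\begin{equation}\label{risk1}
\E_\PP\phi(F)\le-c\alpha^2+C\alpha^2\big(t^{-1}+b_0^{-3/8}+\alpha^{1/2}\big)+o(1).
\end{equation}

\emph{Step 4: risk in the sequence model.} Suppose that $\delta(\cB_n,\cA_n)\to0$ along a subsequence. Apply kernels with vanishing error to $z=\sqrt nZ=\mu+g$, and generate $G$ from the simulated $(X,Y)$. Under the resulting law $\widetilde\PP$, the distribution of $(\mu,X,Y,G)$ is within $o(1)$ of $\PP$. In particular $\widetilde\PP(\mathcal G)\to1$.

Condition on $(z,X,Y,G)$. The vector $\tilde u=\mu-\bar\mu(z)$ then has independent centered coordinates with variances $w_j=w_j(z)$. Put $H=W+\lambda I$ and $v=\bar\mu(z)-\bar\mu(\widehat Z)$. Then $F=U_1+2U_2+q$ with
\[
U_1=\tilde u^\top W\tilde u+F_0(\mu,z),\qquad U_2=\tilde u^\top Hv,\qquad q=v^\top Hv.
\]
Let $D=\operatorname{diag}(w)$ and $\widetilde V=\sum_{j\ne l}w_jw_lW_{jl}^2$. On $\mathcal G$ the matrix $H$ is positive semi-definite. Hence $q\ge0$, and the conditional variance of $U_2$ is
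\[
v^\top HDHv\le\|D^{1/2}HD^{1/2}\|\,q\le\big(\widetilde V^{1/2}+\lambda|w|_\infty\big)q.
\]
The term $\tilde u^\top W\tilde u$ has conditional mean zero and conditional variance $2\widetilde V$. Since $L|w|_\infty\le La^2\le\alpha\sqrt n$ for large $n$, Lemma~\ref{L:gram} and \eqref{three} give $\E[\widetilde V\mathbf 1_{\mathcal G}]\le C\alpha^2$. Apply Lemma~\ref{L:trunc} conditionally on $\mathcal G$, and use $\phi\ge-t$ elsewhere. With \eqref{three} this yields
\begin{equation}\label{risk2}
\E_{\widetilde\PP}\phi(F)\ge\E[F_0(\mu,z)\mathbf 1_{\mathcal G}]-C\alpha^2/t-o(1)=-C\alpha^2/t-o(1).
\end{equation}
The left sides of \eqref{risk1} and \eqref{risk2} differ by $o(1)$. This is a contradiction once $t$ and $b_0$ are chosen large and then $\alpha$ is chosen small.
\end{proof}

\begin{rem}[Pairwise independence]
Independence in \eqref{design} cannot be weakened to pairwise independence, even for $s=1$. Let $p$ be the smallest power of two with $p\ge n^2$. Let $x_i$ be uniform on the rows of a Hadamard matrix and their negatives, so that its coordinates are pairwise independent signs.

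Take $\theta=\varsigma e_J/\sqrt n$ with a uniform sign $\varsigma$ and a uniform index $J$. The actions are the sign vectors $v$ of sums of $n$ support points, of which there are at most $(2p)^n$. The gain is $\varsigma v_J$. In $\cA_n$, the action $v=\operatorname{sign}(\sum_i\operatorname{sign}(Y_i)x_i)$ has expected gain tending to $P(|g_1|\le\sqrt{2/\pi})>0$, by the central limit theorem. In $\cB_n$ the expected gain is at most
\[
p^{-1}\E\max_v\sum_jv_j\sinh g_j\le C\big(n\log(2p)/p\big)^{1/2}\to0,
\]
by Hoeffding's maximal inequality conditionally on the $|g_j|$. Hence the experiments are not asymptotically equivalent.
\end{rem}

\section{Proofs of the auxiliary results}\label{s7}

Call a random vector $\xi$ $\kappa$-sub-Gaussian if $\E e^{v^\top\xi}\le e^{\kappa|v|^2/2}$ for all $v$. The rows and columns of $X$ have this property. For a matrix $T$ with $r$ columns and $0\le2t\kappa\|T\|^2<1$,
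\begin{equation}\label{mgf}
\E e^{t|T^\top\xi|^2}=\E e^{\sqrt{2t}\,\xi^\top Tg}\le\E e^{t\kappa|Tg|^2}\le(1-2t\kappa\|T\|^2)^{-r/2}.
\end{equation}
We also use two results from \citet{LMPV}, namely their matrix deviation inequality and the tail form of Talagrand's majorizing measure theorem. If $S$ is a symmetric subset of the unit sphere and $X$ has $N$ rows, then each of the bounds
\begin{equation}\label{dev}
\sup_{v\in S}\big||Xv|-\sqrt N\big|\le C(\gw(S)+t),\qquad\sup_{v\in S}v^\top\xi\le C(\gw(S)+t)
\end{equation}
holds with probability at least $1-2e^{-t^2}$.

\begin{proof}[Proof of Lemma~\ref{L:pilot}]
In $\cA_N$, choose $\widehat\theta$ measurably from a countable dense subset of $\Theta$ so that $|Y-X\widehat\theta|^2$ is within one of its infimum. Then $u=\widehat\theta-\theta$ satisfies $|Xu|^2\le2\varepsilon^\top Xu+1$.

Given $\varepsilon$, the vector $X^\top\varepsilon/|\varepsilon|$ is $\kappa$-sub-Gaussian. Apply \eqref{dev} with $S$ from \eqref{complexity} and $t^2=\log n$. If $c_0$ is small, then with probability at least $1-C/n$ we have $|\varepsilon|\le2\sqrt N$ and
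\[
|Xv|\ge\sqrt N/2,\qquad\varepsilon^\top Xv\le C\sqrt{N(m+\log n)}\qquad\text{for all }v\in S.
\]
Either $n|u|^2<m$, or $u/|u|\in S$ and so $N|u|^2\le C|u|\sqrt{N(m+\log n)}+4$. In both cases $n|u|^2\le C(m+\log n)$. In $\cB_N$ minimize $N|Z-\widehat\theta|^2$ instead, and argue in the same way from $N|u|^2\le2\sqrt N\,g^\top u+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:coupling}]
We use the following theorem of \citet{B18}. Let $\zeta_i$ be independent and centered with $\sum_i\E\zeta_i^2=1$, and let $r\ge1$. Then the quantile coupling of $\sum_i\zeta_i$ with a standard normal $G$ satisfies
\[
\E\Big|\sum_i\zeta_i-G\Big|^r\le c_r\sum_i\E|\zeta_i|^{r+2}.
\]

Consider one block of size $\nu$, drop its index, and work under $\PP_0$. Note that $\nu|h|^2\le2$ and $|h|^2\le N^{-1/2}$. Given $Y$, the errors $e_j=X_j^\top Y-|Y|G_j$ are independent and centered, and
\[
\E[e_j^{16}\mid Y]\le C\sum_iY_i^{18}/|Y|^2.
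\]
Since $|Y|$ and $Y/|Y|$ are independent, the sum on the right has expectation $\nu\,\E Y_1^{18}/(\nu+16)\le C$. The Marcinkiewicz--Zygmund inequality gives $\|h^\top e\|_{16}\le C|h|$. The contribution of the block to $\Lambda_h$ is
\[
\Lambda=h^\top e+(|Y|-\sqrt\nu)\,h^\top G-\tfrac12\big(|Xh|^2-\nu|h|^2\big).
\]
Hence $\|\Lambda\|_{16}\le C(|h|+\sqrt\nu|h|^2)\le C|h|$.

Let $L_1$ and $L_2$ be the factors of this block in $d\PP_h/d\PP_0$ and $d\QQ_h/d\PP_0$. For $|r|\le20$ and $N\ge C$, \eqref{mgf} gives
\[
\E L_1^r=\E e^{r(r-1)|Xh|^2/2}\le e^{C\nu|h|^2}\le C,\qquad\E L_2^r=e^{r(r-1)\nu|h|^2/2}\le C.
\]
Since $L_2e^{4|\Lambda|}\le L_1^4L_2^{-3}+L_1^{-4}L_2^5$, the Cauchy--Schwarz inequality yields
\[
\E_{\QQ_h}\big[|\Lambda|^re^{4|\Lambda|}\big]\le C|h|^r,\qquad r\in\{2,8\}.
\]
Together with $\E_{\QQ_h}e^\Lambda=1$, Taylor expansion now gives $|\E_{\QQ_h}\Lambda|\le C|h|^2$ and $\E_{\QQ_h}e^{r\Lambda}\le1+C|h|^2$ for $|r|\le4$.

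The $k$ blocks are independent under $\QQ_h$, and $k|h|^2\le k^2/N\le1$. Multiplying the exponential moments proves the second claim. The first follows from the Marcinkiewicz--Zygmund inequality, which gives $\|\Lambda_h\|_8\le C(\sqrt k|h|+k|h|^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:clt}]
We combine Lindeberg's method with an $L_2$ calculation for Gaussian mixtures, as in \citet{Z18}. We may assume $d/N\le\gamma^3$ and $N\ge C$.

Write $U=Yx-h$ for a generic summand. A direct calculation gives
\[
\E UU^\top=(1+|h|^2)I+hh^\top+\operatorname{diag}\big((\E x_j^4-3)h_j^2\big).
\]
This differs from $(1+|h|^2)I$ by at most $C|h|^2$ in Frobenius norm. For a symmetric tensor $T$ with $\|T\|_F\le1$, write $\langle T,x^{\otimes3}\rangle$ as
\[
\sum_{j,l,r\text{ distinct}}T_{jlr}x_jx_lx_r+3\sum_{j\ne l}T_{jjl}(x_j^2-1)x_l+3\sum_{j\ne l}T_{jjl}x_l+\sum_jT_{jjj}x_j^3.
\]
By independence, the first two sums have $L_2$-norm at most $C$, and the last two at most $C\sqrt d$. The Cauchy--Schwarz inequality gives $\|\E Y^3x^{\otimes3}\|_F\le C\sqrt d$. As also $\|\E Y^2xx^\top\|_F\le C\sqrt d$, we conclude that $\|\E U^{\otimes3}\|_F\le C\sqrt d$.

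Fix a Borel set $E$ and replace the summands one at a time by $N(0,(1+|h|^2)I)$-vectors. Condition on the normalized sum $y$ of all other summands and put
\[
f(z)=P\big(y+\sqrt\gamma(z+g)\in E\big)=\E\big[\mathbf 1_E(y+\sqrt\gamma g)\,e^{z^\top g-|z|^2/2}\big].
\]
We must compare $\E f(z)$ for $z=U/\sqrt{N\gamma}$ with its value for the Gaussian replacement. The Hermite expansion of the indicator gives
\[
f(z)=\sum_{r\ge0}\frac{\langle c_r,z^{\otimes r}\rangle}{\sqrt{r!}},\qquad\sum_r\|c_r\|_F^2\le1.
\]
The terms with $r\le3$ contribute at most $C|h|^2/(N\gamma)+C\sqrt d/(N\gamma)^{3/2}$ to the difference.

Let $f_4$ be the sum of the remaining terms, and let $\mathcal Y=\{|Y|\le\log N\}$. The bound on the coefficients holds at every center of expansion, so $|f_4(z)|\le C|z|^4$ by Taylor's theorem. As $P(\mathcal Y^c)\le CN^{-2}$, we get
\[
\E[|f_4(z)|\mathbf 1_{\mathcal Y^c}]\le Cd^2/(N^3\gamma^2).
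\]
With primes denoting an independent copy, the Cauchy--Schwarz inequality gives
\[
\big|\E[f_4(z)\mathbf 1_{\mathcal Y}]\big|^2\le\sum_{r\ge4}\frac{\|\E[z^{\otimes r}\mathbf 1_{\mathcal Y}]\|_F^2}{r!}\le\E\big[(z^\top z')^4e^{|z^\top z'|}\mathbf 1_{\mathcal Y\cap\mathcal Y'}\big].
\]
H\"older's inequality shows that $\|U^\top U'\|_8\le C\sqrt d$. On $\mathcal Y\cap\mathcal Y'$,
\[
|z^\top z'|\le t\big(|x^\top x'|+|h^\top x|+|h^\top x'|+1\big),\qquad t=\frac{\log^2N}{N\gamma}.
\]
Here $t\sqrt d\le N^{-1/2}\log^2N$ is small. By \eqref{mgf}, $\E e^{rx^\top x'}\le(1-\kappa^2r^2)^{-d/2}$ for $|r|\kappa<1$. Hence $e^{|z^\top z'|}\mathbf 1_{\mathcal Y\cap\mathcal Y'}$ has bounded second moment. Also $\E[e^{|z|^2/2}\mathbf 1_{\mathcal Y}]<\infty$ by \eqref{mgf}, which justifies the termwise integration.

It follows that $|\E f_4(z)|\le Cd/(N\gamma)^2$. The same argument, without truncation, applies to the Gaussian replacement. Summing over the $N$ steps gives the bound
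\[
C\Big(\frac{|h|^2}\gamma+\frac{\sqrt{d/N}}{\gamma^{3/2}}+\frac d{N\gamma^2}\Big),
\]
in which the last term is dominated by the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:gram}]
Let $X_J$ be the submatrix with columns in $J$. By \eqref{dev}, with probability tending to one, $\|X_J\|^2\le4n$ for all $|J|\le2L$. If $p>n$, this implies that $W+4I$ is positive semi-definite. If $p\le n$, then \eqref{dev} with $t^2=p$ gives $\|W\|\le2\|X^\top X/n-I\|\le C\sqrt{p/n}$ with probability tending to one. This proves the first assertion.

For $|J|\le2L$ put $Q(J)=n^{-1}\sum_{j<l;\,j,l\in J}(X_j^\top X_l)^2$. Integrate out the columns from last to first. In each step use \eqref{mgf} with $t=1/(16\kappa n)$ and with $T$ the matrix of the preceding columns, whose squared norm is at most $4n$ on the event below. This gives
\[
\E\big[e^{Q(J)/(16\kappa)}\mathbf 1\{\|X_J\|^2\le4n\}\big]\le2^{L^2}.
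\]
There are at most $e^{6L^2}$ such sets. By Markov's inequality, $\max_JQ(J)\le CL^2$ with probability tending to one.

Now let $w\ge0$ be nonzero and put $r=|w|_1+L|w|_\infty$. The vector $Lw/r$ lies in $[0,1]^p$ and has coordinate sum at most $L$. It is therefore a convex combination of indicators of sets with at most $L$ elements. By bilinearity,
\[
\sum_{j\ne l}w_jw_lW_{jl}^2\le\frac{2r^2}{nL^2}\max_{|J|\le2L}Q(J)\le\frac{Cr^2}n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:trunc}]
Put $F=U_1+2U_2+q$ and suppose first that $q\le t$. From $\phi(x)\ge x-x^2/(4t)$ we get
\[
\E\phi(F)\ge\E U_1-\frac{3\E U_1^2}{4t}+\frac q4-\frac{3\varrho q}t.
\]
The sum of the last two terms is nonnegative if $\varrho\le t/12$. Otherwise it is at least $-3\varrho\ge-36\varrho^2/t$.

If $q>t$, then $\phi(F)\ge t/2$ unless $|U_1+2U_2|>q/2$. This event has probability at most $8\E U_1^2/t^2+32\varrho/t$, so
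\[
\E\phi(F)\ge t/2-12\E U_1^2/t-48\varrho.
\]
The claim follows from $\E U_1\le t/4+\E U_1^2/t$ and $48\varrho\le t/4+48^2\varrho^2/t$.
\end{proof}

\end{document}
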